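\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{quest}[pro]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\ind}{ind}

\title{Critical and non-critical common stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bachman proved that in a closed non-Haken 3-manifold the minimal genus common stabilization of two strongly irreducible Heegaard splittings is critical. We show that the non-Haken hypothesis can be dropped whenever this surface is a single stabilization of one of the two splittings, and that ``single'' is best possible. For every $n\ge 2$ we construct a closed 3-manifold with two strongly irreducible splittings which need exactly $n$ stabilizations, and whose minimal genus common stabilization is not critical. Its disk complex is in fact $(n-1)$-connected.
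\end{abstract}
\maketitle

\section{Introduction.}

Two Heegaard splittings of a closed 3-manifold become isotopic once enough trivial handles are added to them. Most of their common stabilizations have forgotten where they came from. The one of least genus has not, since it can be destabilized in two different ways, and one would like to see this in its compressing disks.

In \cite{Bac02}, Bachman found a suitable condition on the disks, and called it {\it criticality}. His main theorem is modeled on that of Casson and Gordon \cite{CG87}. For a closed manifold $M$ it says that two distinct strongly irreducible splittings have a critical minimal genus common stabilization, unless $M$ contains an incompressible surface. He later gave a weaker definition of criticality \cite{Bac08}, and showed that it is equivalent to having topological index 2 \cite{Bac10}.

This leaves open whether the incompressible surface is really needed. It is not clear that it should be, because a strongly irreducible splitting is never an amalgamation along such a surface. In this paper we settle the question. We first sharpen the conclusion of Bachman's theorem, so that it has content in Haken manifolds.

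\medskip
\noindent {\bf Theorem \ref{t:amalg}.} {\it Let $F$ and $F'$ be Heegaard surfaces of a closed, irreducible 3-manifold, neither a stabilization of the other. Suppose their minimal genus common stabilization has genus $g$ and is not critical. Then the genus $g-1$ stabilizations of $F$ and $F'$ are both amalgamations along incompressible surfaces.}
\medskip

In particular, there is a case in which nothing need be assumed about $M$.

\medskip
\noindent {\bf Corollary \ref{c:one}.} {\it Let $F$ and $F'$ be distinct strongly irreducible Heegaard surfaces of a closed 3-manifold. If their minimal genus common stabilization is obtained by stabilizing $F$ once, then it is critical.}
\medskip

Our main result is that this fails for every larger number of stabilizations.

\medskip
\noindent {\bf Theorem \ref{t:main}.} {\it For every $n\ge 1$ there is a closed, irreducible 3-manifold with strongly irreducible Heegaard surfaces $F$ and $F'$, of the same genus $p$, whose minimal genus common stabilization $H$ has genus exactly $p+n$ and has an $(n-1)$-connected disk complex. If $n\ge 2$ then $H$ is not critical, either in the sense of \cite{Bac02} or in the weaker sense of \cite{Bac08}.}
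\medskip

Thus Bachman's theorem is false without the incompressible surface, and it cannot be repaired by replacing ``index 2'' with any other bound on the index.

Splittings that need many stabilizations were found by Hass, Thompson and Thurston \cite{HTT09}, Johnson \cite{Joh10} and Bachman \cite{Bac13}. Stabilized surfaces with highly connected disk complexes are known in $S^3$ (\cite{CT20}; see also \cite[Section 6]{Igu26}), but $S^3$ has only one splitting of each genus. We know of no earlier pair of strongly irreducible splittings whose minimal genus common stabilization was shown not to be critical. The difficulty is that one has to control {\it all} of the weak reductions of a stabilized surface.

Our tool for this is Proposition \ref{p:gap}. It says that a surface of bounded index in an interval or circle bundle over a large base has nearly the Euler characteristic of a horizontal surface. This leaves gaps in the list of genera of low index surfaces, and we arrange for the genus of $H$ to fall in a gap.

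Several ingredients are borrowed. Section \ref{s:amalg} is a short application of the machinery of \cite{Bac08}, and Section \ref{s:lemmas} is a variant of \cite[Section 3]{Bac10}. The surfaces $F$ and $F'$ are of a type familiar from graph manifolds \cite{Sch04}, where such splittings become amalgamations after one stabilization \cite{DT06}. We make them strongly irreducible by twisting, an idea of Casson and Gordon (see the appendix of \cite{MS98}). Section \ref{s:levels} is a translation distance argument in the spirit of \cite{BS05}, and our lower bound on the genus of $H$ begins with Johnson's spanning argument \cite{Joh10}.

All of our examples contain incompressible tori. We do not know whether there are hyperbolic ones.

\section{Basic Definitions.}

All 3-manifolds are compact and orientable. Heegaard surfaces are unoriented, and are considered up to isotopy. We count a surface among its own stabilizations, and recall that it has only one stabilization of each genus.

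A {\it tunnel system} in a manifold bounded by a torus is a collection of disjoint, properly embedded arcs whose exterior is a handlebody. A system of $r$ arcs determines a Heegaard splitting of genus $r+1$. Splittings of handlebodies are standard \cite{ST93}. Hence, if one tunnel system contains another, then the larger splitting is a stabilization of the smaller. The same is true when a spine of one Heegaard handlebody contains a spine of another as a subgraph.

Splittings of genera $g_1$ and $g_2$ of the two sides of a separating torus have an {\it amalgamation}, of genus $g_1+g_2-1$ \cite{Sch93}. One of its handlebodies consists of the handlebody of the second side and the tunnels of the first, extended vertically to meet it. The amalgamation depends only on the isotopy classes of the two splittings \cite{Lac08}, and stabilizing either of them stabilizes it.

We call the two sides of a Heegaard surface $H$ red and blue. A {\it weak reducing pair} is a pair of disjoint compressing disks of opposite colors. A {\it chain} is a sequence of disks in which every two consecutive terms form a weak reducing pair. A surface of genus at least two is {\it strongly irreducible} if it has no such pair.

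\begin{dfn}
(\cite{Bac02}) The vertices of the graph $\Gamma(H)$ are the compressing disks for $H$, up to isotopies of the manifold that return $H$ to itself. Two vertices are joined when they have representatives of opposite colors that meet at most once. The surface $H$ is {\it critical} if at least two components of $\Gamma(H)$ contain edges.
\end{dfn}

We say $H$ is {\it weakly critical} if it has two weak reducing pairs that lie in no common chain. This is the notion called critical in \cite{Bac08}. Critical surfaces are weakly critical.

\begin{dfn}
A {\it meridian} of a properly embedded surface $\Sigma$ is the boundary of a compressing disk. The complex $\DD(\Sigma)$ has a vertex for each isotopy class of meridians, and a simplex for each set of classes with disjoint representatives. The {\it index} of a complex is the least $j$ for which it is not $(j-1)$-connected. It is $0$ for the empty complex and $\infty$ for a contractible one. We write $\ind\Sigma$ for the index of $\DD(\Sigma)$.
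\end{dfn}

The {\it disk complex} of \cite{Bac10} has disks as its vertices, instead of their boundaries. For a Heegaard surface $H$ it maps onto $\DD(H)$, and the preimage of each simplex is a simplex. So the two complexes are homotopy equivalent, and $\ind H$ is Bachman's topological index. By \cite[Theorem 2.5]{Bac10}, $H$ is weakly critical if and only if $\ind H=2$. We will also use the fact that the index of a join is at least the sum of the indices of its factors.

\section{Amalgamations}
\label{s:amalg}

In this section $M$ is closed and irreducible. We use generalized Heegaard splittings (GHSs), their weak reductions, and their amalgamations $\mathcal A(G)$, as defined in \cite{Bac08}. There a destabilization is a special kind of weak reduction. A Heegaard surface is an {\it amalgamation along an incompressible surface} if it is $\mathcal A(G)$ for some GHS $G$ with an incompressible thin level. Such a surface has a weak reducing pair, and its stabilizations are again amalgamations along an incompressible surface.

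A {\it descendant} of $G$ is a GHS obtained from it by one or more weak reductions. We need the following facts from \cite{Bac08}.

\begin{enumerate}
\item[(G1)] There is no infinite sequence of weak reductions (Lemma 5.14).
\item[(G2)] If $G'$ is a descendant of $G$, then $\mathcal A(G)$ is a stabilization of $\mathcal A(G')$. (See Corollary 7.5. A destabilization deletes a connected summand which is a splitting of $S^3$, and this is standard by \cite{Wal68}.)
\item[(G3)] If one thick level of $G$ is weakly critical and the others are strongly irreducible, then the thin levels are incompressible (Lemma 4.6). An incompressible thin level persists, up to isotopy, under weak reduction (see also \cite{Bac13}).
\item[(G4)] Suppose $G_1$ and $G_2$ come from $G$ by weak reductions along pairs that lie on different thick levels, or that lie in a common chain. Then $G_1$ and $G_2$ are joined by a sequence of descendants of $G$, in which consecutive terms differ by a weak reduction.
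\end{enumerate}

The last of these is the reduction procedure of \cite[Section 8]{Bac08}, by which Lemma 8.9 of that paper is proved. It first appeared in the proofs of Lemmas 7.5 and 7.6 of \cite{Bac02}. Nothing after this section depends on these four facts.

\begin{thm}
\label{t:amalg}
Let $F$ and $F'$ be Heegaard surfaces of a closed, irreducible 3-manifold, neither a stabilization of the other. Suppose their minimal genus common stabilization has genus $g$ and is not critical. Then the genus $g-1$ stabilizations of $F$ and $F'$ are both amalgamations along incompressible surfaces.
\end{thm}

\begin{proof}
Let $H$ be the common stabilization, and let $H_0$ and $H_1$ be the two surfaces of genus $g-1$. They are not isotopic. Suppose that $H_0$, say, is not an amalgamation along an incompressible surface.

Call a GHS {\it terminal} if it has no weak reductions. A terminal GHS has {\it type 0} if $H_0$ is a stabilization of its amalgamation, and {\it type 1} otherwise. We claim that for each descendant $G$ of $H$, all of the terminal GHSs that can be reached from $G$ have the same type.

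If not, then by (G1) there is a counterexample $G$, none of whose descendants is a counterexample. Each descendant of $G$ then has a well defined type, which is unchanged by weak reduction, and two of the weak reductions of $G$ have different types. If $\mathcal A(G)$ had genus less than $g$, then by (G2) the amalgamations of all of its descendants would have the same genus $g-1$ stabilization, and so the same type. Hence $\mathcal A(G)$ has genus $g$. Every thick level of $G$ has smaller genus, so $G$ has a thin level.

By (G4), weak reductions on different thick levels have the same type. As both types occur, only one thick level of $G$ has weak reducing pairs. By (G4) again, this level is weakly critical. Now (G3) shows that the terminal descendants of $G$ have incompressible thin levels. One of them has type 0, which contradicts our assumption on $H_0$. This proves the claim, and so every descendant of $H$ has a type. By (G2), $H_0$ has type 0 and $H_1$ has type 1.

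Since $H$ is not critical, a path in $\Gamma(H)$ joins the edges given by the two destabilizations. Lift it, one edge at a time, to a sequence of disks of alternating colors in which consecutive disks meet at most once. The first pair destabilizes $H$ to $H_0$, and the last to a surface isotopic to $H_1$. Whenever a consecutive red disk $D$ and blue disk $E$ meet once, the boundary of a neighborhood of $D\cup E$ gives a disjoint red disk $D^*$ and blue disk $E^*$. Weak reduction along $(D^*,E^*)$ is the destabilization given by $(D,E)$. Replacing each such $D,E$ by $D,E^*,D^*,E$ produces a chain. By (G4), $H_0$ and $H_1$ have the same type, a contradiction.
\end{proof}

\begin{cor}
\label{c:one}
Let $F$ and $F'$ be distinct strongly irreducible Heegaard surfaces of a closed 3-manifold. If their minimal genus common stabilization is obtained by stabilizing $F$ once, then it is critical.
\end{cor}

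\begin{proof}
The manifold is irreducible by Haken's Lemma (see \cite{CG87}), and neither surface is a stabilization of the other. The genus $g-1$ stabilization of $F$ is $F$ itself, which has no weak reducing pair.
\end{proof}

\section{Preliminary Lemmas}
\label{s:lemmas}

Throughout this section $\Sigma$ is an orientable surface, properly embedded in an irreducible 3-manifold $X$. We assume that either $\Sigma$ is a Heegaard surface and $X$ is closed and Haken, or else $\Sigma$ has no closed components and each loop of $\partial\Sigma$ is non-trivial in $\pi_1(X)$. By the Loop Theorem, if $\ind\Sigma=0$ then the components of $\Sigma$ are $\pi_1$-injective.

A {\it cutting surface} is a compact, two-sided, properly embedded surface $S$, disjoint from $\partial\Sigma$, whose components are $\pi_1$-injective and are not spheres or disks. If $S$ is transverse to $\Sigma$, then $\DD_S(\Sigma)$ denotes the subcomplex spanned by the meridians that can be isotoped in $\Sigma$ to miss $S$.

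\begin{lem}
\label{l:cut}
Suppose $\DD_S(\Sigma)$ has finite index. Then each loop of $\Sigma\cap S$ is essential on both surfaces or on neither. The inessential loops can be removed by an isotopy that replaces subdisks of $\Sigma$ with push-offs of subdisks of $S$. After this, if $\{X_i\}$ are the regions into which $S$ cuts $X$, then
\[\sum_i \ind(\Sigma\cap X_i)\le \ind \DD_S(\Sigma).\]
\end{lem}

\begin{proof}
A loop that is inessential on $\Sigma$ is inessential on $S$. Suppose some loop is essential on $\Sigma$ and inessential on $S$, and choose one that is innermost on $S$. The interior of its disk meets $\Sigma$ in loops that are inessential on $\Sigma$, and these can be removed by surgery. So the loop is a meridian, and $\DD_S(\Sigma)$ is a cone on it, a contradiction. The second assertion is the usual innermost disk argument in an irreducible manifold.

Now all loops of $\Sigma\cap S$ are essential on $S$. A compressing disk whose boundary misses $S$ can therefore be surgered off of $S$. It follows that $\DD_S(\Sigma)$ is the join of the complexes $\DD(\Sigma\cap X_i)$.
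\end{proof}

To find positions in which Lemma \ref{l:cut} applies, we use the families from the proof of \cite[Theorem 3.2]{Bac10}. Suppose $\ind\Sigma=j<\infty$. Choose a triangulated $(j-1)$-sphere $L$, and a simplicial map $\phi:L\to\DD(\Sigma)$ that is not null-homotopic. (If $j=0$ then $L$ is empty.) For each vertex $v$ of $L$ choose a compressing disk $D_v$ with boundary in the class $\phi(v)$, so that adjacent vertices have disjoint disks. Least area disks bounded by geodesics, or by parallel copies of them, will do \cite{MY82}. Choose a ball around each $D_v$, again disjoint for adjacent vertices, and let $g^v_s$, $s\in[0,1]$, be any ambient isotopy that is supported in this ball and starts at the identity.

Let $\Delta$ be the set of vectors $t=(t_v)$, with entries in $[0,1]$, whose support is empty or is a simplex of $L$. This is a $j$-ball, and $\partial\Delta$ is the set where some $t_v$ equals $1$. Let $g_t$ be the product of the commuting maps $g^v_{\min(2t_v,1)}$.

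\begin{dfn}
The surfaces $\Sigma_t=g_t(\Sigma)$, $t\in\Delta$, form a {\it shrinking family} for $\Sigma$. The disks $g_1^v(D_v)$ are its {\it final disks}.
\end{dfn}

We are free to take each final disk to be any small disk in the corresponding ball. It will be important that in the next Lemma the cutting surfaces may be chosen {\it after} the family.

\begin{lem}
\label{l:family}
Let $\{\Sigma_t\}$ be a shrinking family. For each $t$, let $S_t$ be a cutting surface that is transverse to $\Sigma_t$ and misses all of the final disks. Suppose that any two components of these cutting surfaces are disjoint or equal. Then there are $t\in\Delta$ and a non-empty finite union $S=S_{u_1}\cup\dots\cup S_{u_r}$, transverse to $\Sigma_t$, such that
\[\ind\DD_S(\Sigma_t)\le\ind\Sigma.\]
Moreover, $\Sigma_t$ is isotopic to each $\Sigma_{u_i}$ through surfaces transverse to $S_{u_i}$.
\end{lem}

\begin{proof}
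We may assume $j=\ind\Sigma>0$. Triangulate $\Delta$ so finely that each coordinate varies by less than $1/2$ on each simplex, and so that each simplex $\tau$ lies in a connected neighborhood of some point $u(\tau)$, throughout which $\Sigma_t$ is transverse to $S_{u(\tau)}$. For a simplex $\tau$, let $S_\tau$ be the union of the $S_{u(\tau')}$ over all $\tau'\supset\tau$. Identify $\Sigma_t$ with $\Sigma$ by $g_t$. Then $\DD_\tau=\DD_{S_\tau}(\Sigma_t)$ does not depend on $t\in\tau$, and $\DD_\tau\subset\DD_{\tau'}$ whenever $\tau\subset\tau'$. We must show that some $\DD_\tau$ is not $(j-1)$-connected.

For $\tau\subset\partial\Delta$, let $L_\tau$ be the simplex of $L$ spanned by those $v$ for which $t_v=1$ somewhere on $\tau$. For such $v$, and all $t\in\tau$, the disk $g_t(D_v)$ is a final disk. Hence $\phi(L_\tau)\subset\DD_\tau$. Since $L_\tau$ increases with $\tau$, there is a map $h:\partial\Delta\to L$ with $h(\tau)\subset L_\tau$ for all $\tau$. It is homotopic to the homeomorphism $t\mapsto t/\sum t_v$, because both maps send $t$ into the simplex spanned by its support. So $\phi h$ is not null-homotopic. But if every $\DD_\tau$ were $(j-1)$-connected, then we could extend $\phi h$ over $\Delta$, one simplex at a time, sending $\tau$ into $\DD_\tau$.
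\end{proof}

We will need one general position statement. Suppose that part of $X$ is foliated by the level surfaces of a function, and that each final disk lies in a level or outside the foliated part. Suppose we are also given finitely many disjoint surfaces, called {\it walls}. By Cerf theory \cite{Cer70}, applied to each one-parameter family $g^v_s(\Sigma)$, we may assume that all tangencies of $\Sigma_t$ with levels are of Morse or birth-death type, and that all tangencies with walls are of Morse type. Count each tangency with a wall as one {\it coincidence}, and each level containing $r\ge2$ tangencies as $r-1$ coincidences. A coincidence is a condition of codimension one, and perturbations supported near distinct points of tangency act on these conditions independently. Hence, after a small perturbation of $\Sigma$ and of the isotopies that keeps the final disks in their levels, every $\Sigma_t$ has at most $\dim\Delta=\ind\Sigma$ coincidences. We then call the family {\it generic}.

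\section{Surfaces in Bundles}

In this section $\pi:X\to B$ is an interval or circle bundle, with orientable total space, over a compact connected surface with boundary. The surface $\Sigma\subset X$ has no closed components, and its boundary consists of essential loops in $\pi^{-1}(\partial B)$. If $c$ is a two-sided loop in $B$, then each loop of $\Sigma\cap\pi^{-1}(c)$ maps to $c$ with some degree. The sum of the absolute values of these degrees is the {\it weight} of $c$.

\begin{lem}
\label{l:upper}
Suppose $B$ has at least two boundary components, one of which has weight $w$. Then
\[-\chi(\Sigma)\le w|\chi(B)|+2\ind\Sigma.\]
\end{lem}

\begin{proof}
Let $c$ be this component, and assume the index is finite. Choose $|\chi(B)|$ disjoint arcs with endpoints on $c$, which cut $B$ into collars of the other boundary components. Let $G$ be the union of $c$ and these arcs. Isotope $\Sigma$ so that $\partial\Sigma$ meets the fiber over each endpoint transversely, in $w$ points. Take the preimages of the arcs as walls. Foliate $B-G$ by circles, and take their preimages, which are annuli or tori, as levels. Let $\{\Sigma_t\}$ be a generic shrinking family whose final disks lie in levels.

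For each $t$, let $S_t$ be a finite union of levels, transverse to $\Sigma_t$ and missing the final disks, with two properties. First, in the region containing $\pi^{-1}(G)$ the surface $\Sigma_t$ is a regular neighborhood of $\Sigma_t\cap\pi^{-1}(G)$. Second, each of the other regions contains at most one level that is tangent to $\Sigma_t$. By Lemmas \ref{l:family} and \ref{l:cut}, there is a $u$ for which each loop of $\Sigma_u\cap S_u$ is essential on both surfaces or on neither. Removing the inessential loops deletes some pieces of $\Sigma_u-S_u$, and caps off the inessential boundary loops of the others. We bound the contribution of each region to $-\chi(\Sigma)$ after this is done.

Apart from circles and isolated points, $\Sigma_u\cap\pi^{-1}(G)$ is a graph with $2w|\chi(B)|$ vertices of valence three, and one vertex of valence four for each saddle tangency with a wall. So the first region contributes at most $w|\chi(B)|$, plus the number of tangencies with walls.

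A region with a single tangency contributes nothing. Indeed, the only piece there that can have negative Euler characteristic is a pair of pants, whose boundary loops project to disjoint loops in a level. If all three were essential in this annulus or torus, then they would be parallel, and their sum would be non-zero mod 2. So one of them is capped off.

A region with $r\ge2$ tangencies contributes at most $r\le 2(r-1)$. Since there are at most $\ind\Sigma$ coincidences in all, the Lemma follows.
\end{proof}

To get a matching lower bound we must show that the weight is the same over most of the base. For this we need a base that is hard to disconnect.

\begin{dfn}
Let $k\ge5$ be odd. Take $k$ spheres, each with $k-1$ holes, and glue every two of them along one circle to form a closed orientable surface. Then add holes or cross-caps, including at least one hole, spreading them as evenly as possible over the $k$ pieces. We say the resulting surface $B$ is {\it $k$-partitioned}.
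\end{dfn}

Each piece $B_i$ satisfies $0<-\chi(B_i)\le 2|\chi(B)|/k$. As $k$ is odd, the complete graph on $k$ vertices has an Euler circuit. Hence $B$ contains a two-sided simple loop $\eta$ that crosses each gluing circle exactly once.

\begin{pro}
\label{p:gap}
Suppose $B$ is $k$-partitioned, $\ind\Sigma\le n$, and $k>4n$. Then there is an integer $w\ge0$ such that
\[\Big(1-\frac{4n}{k}\Big)w|\chi(B)|\le-\chi(\Sigma)\le w|\chi(B)|+2\ind\Sigma.\]
Suppose further that $2n+1$ of the pieces contain a component of $\partial B$ over which every loop of $\partial\Sigma$ has degree $\pm d$. Then $d$ divides $w$.
\end{pro}

\begin{proof}
A {\it fold} along a two-sided loop $c\subset B$ is an annulus in $\Sigma$ whose boundary loops lie in $\pi^{-1}(c)$ with non-zero degree, and whose projection to $B$ is homotopic, rel boundary, into $c$. Folds are what allow the weight to vary. We first position the gluing circles so that there are none.

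\medskip
\noindent\underline{Stage 1:} {\it Ruling out folds.}
\medskip

Choose a shrinking family whose final disks project into small, disjoint disks in the interior of $B$. The regular values of $\pi|\Sigma_t$ are dense, and a closed disk of regular values remains one for nearby $t$. By compactness there are disjoint arcs $\beta_1,\dots,\beta_r$ in the interior of $B$, missing the small disks, and a number $m$ with the following property. For each $t$ there is an $i$ such that $\pi|\Sigma_t$ is a covering, with at most $m$ sheets, over a neighborhood of $\beta_i$.

In an annular neighborhood of $\eta$ draw $r$ disjoint spirals, each crossing every gluing circle $2m+1$ times in the same direction. Draw also some disks that miss the spirals and the gluing circles. In a connected surface, any two collections of equally many disjoint arcs and disks are ambient isotopic. So after an isotopy of the partition we may assume that the spirals are the arcs $\beta_i$, and that the gluing circles miss the projections of the final disks. The same then holds for all nearby parallel copies of the gluing circles.

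Let $c$ be such a copy, with $\pi^{-1}(c)$ transverse to $\Sigma_t$, and suppose $\Sigma_t$ has a fold along $c$. Choose $\beta_i$ as above. The boundary of the fold projects onto $c$, so it meets the preimage of $\beta_i$ at least $2m+1$ times. Hence some lift of $\beta_i$ to $\Sigma_t$ crosses this boundary three times, and so contains an arc that is properly embedded in the fold. This arc projects to a subarc of $\beta_i$ which is homotopic, rel endpoints, into $c$. That is impossible, since $\beta_i$ always crosses $c$ in the same direction.

\medskip
\noindent\underline{Stage 2:} {\it Comparing weights.}
\medskip

For each $t$, let $S_t$ be the preimage of a parallel copy of the union of the gluing circles, chosen transverse to $\Sigma_t$. Apply Lemmas \ref{l:family} and \ref{l:cut}. This isotopes $\Sigma$, and cuts $X$ into regions $X_i$ over the pieces $B_i$, together with some thin regions over annuli. The indices of $\Sigma$ in these regions sum to at most $\ind\Sigma$. There are still no folds along the cutting circles, since the isotopy of Lemma \ref{l:cut} fixes the essential loops of intersection.

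Suppose $\Sigma\cap X_i$ has index 0. A two-sided, $\pi_1$-injective surface with essential boundary in a circle bundle is isotopic to a horizontal surface, a vertical annulus, or a boundary parallel annulus (see \cite[VI.34]{Jac80}). We apply this to each component, after doubling $X_i$ along its horizontal boundary if it is an interval bundle. As there are no folds, the annuli contribute nothing to the weights of the cutting circles. So all of the cutting circles that bound $B_i$ have the same weight $w_i$, the total degree of the horizontal components, and
\[-\chi(\Sigma\cap X_i)=w_i|\chi(B_i)|.\]
A thin region has abelian fundamental group. If the index there is 0, then $\Sigma$ meets it in annuli, none of which is a fold, and its two sides have equal weight.

Call $B_i$ {\it good} if the index is 0 in $X_i$, and in every thin region between $X_i$ and another piece. All but at most $2n$ pieces are good. Since every two pieces are adjacent, the good pieces have a common weight $w$, and every piece has a boundary circle of weight $w$. Summing over the good pieces gives the lower bound. Applying Lemma \ref{l:upper} to every region gives the upper bound. Under the last hypothesis, some good piece contains one of the given boundary components. Each horizontal component over this piece then has degree divisible by $d$.
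\end{proof}

\section{The Examples}
\label{s:examples}

Fix $n\ge1$. Let $J=2n+1$, and let $d$ be a power of 2 greater than $8J$. Let $k$ be a large odd number. How large it must be depends only on $n$, and is determined at the end of Section \ref{s:main}.

Let $B$ be the orientable $k$-partitioned surface with boundary circles $c_0,\dots,c_J$, which lie in distinct pieces. Put $b=-\chi(B)$, and
\[\gamma=2(d-1)b-2J+n+1,\qquad p=2+2db+2J\gamma,\qquad e=1+2b+2J(\gamma+1).\]
The number $\gamma$ has been chosen so that
\begin{equation}
\label{e:genus}
e+\gamma=p+n.
\end{equation}

\subsection{Blocks}
Let $K$ be the non-orientable $k$-partitioned surface with one boundary circle and $\chi(K)=-\gamma$. Its orientation cover $Q$ has genus $\gamma$ and two boundary circles. Let $\iota$ be the covering involution. Lift a filling pair of multicurves from $K$ to $Q$, and let $T_1$ and $T_2$ be the positive multitwists along the lifts. Then $T_1T_2^{-1}T_1$ is pseudo-Anosov \cite{Thu88}. Since $\iota$ reverses orientation, it conjugates this map to its inverse. Let $\psi$ be a power of this map that acts trivially on $H_1(Q;\ZZ/2)$, and put
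\[\iota'=\psi\iota\psi^{-1},\qquad \theta=\iota'\iota.\]
Then $\theta$ is isotopic to $\psi^2$. By \cite{MM99}, we can make the stable translation length of $\theta$ on the arc and curve complex of $Q$ as large as we like. We make it large enough for Lemma \ref{l:spine} below.

The {\it block} $Y$ is the quotient of $Q\times\RR$ by the group generated by
\[(x,\sigma)\mapsto(\iota x,-\sigma)\quad\mbox{and}\quad(x,\sigma)\mapsto(\iota' x,2-\sigma).\]
The images of the surfaces $Q\times\{\sigma\}$ are its {\it levels}. For $0<\sigma<1$ they are copies of $Q$. At $\sigma=0$ and $\sigma=1$ they are one-sided copies of $K$, which we call $K$ and $K'$. Each two-sided level cuts $Y$ into two interval bundles over $K$. The boundary of $Y$ is an incompressible torus, fibered over $\RR/2\ZZ$ by the boundary circles of the levels.

\subsection{The manifold $N$}
Let $R\to B$ be a $d$-fold cyclic cover in which each of $c_1,\dots,c_J$ has monodromy $1\in\ZZ/d$. Then $c_0$ has monodromy $-J$, so each $c_i$ has connected preimage. Let $Z$ be the mapping torus of a generator of the deck group, fibered over $\RR/2\ZZ$. It is also a circle bundle over $B$, and each boundary circle of $R$ has degree $d$. Form $N$ by attaching a block to each of the tori over $c_1,\dots,c_J$, matching the fibrations over $\RR/2\ZZ$.

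The union of $R\times[-\frac12,\frac12]$ and the halves $\sigma\le\frac12$ of the blocks is an interval bundle $A$. Its zero section $\hat K$ consists of $R$ and $J$ copies of $K$, and has one boundary circle, $\lambda$. The closure of $N-A$ is a similar bundle $A'$, with zero section $\hat K'$. Both are handlebodies of genus $1+db+J\gamma$. They meet along their horizontal boundary $P$, which has two boundary circles.

Single out one block, $Y^*$. A half turn of $\partial Y^*$ in the $\sigma$ direction is isotopic to the identity, and exchanges the annuli in which this torus meets $A$ and $A'$. By inserting this isotopy in a collar of the torus we obtain a second decomposition of $N$, of the same kind. Its first bundle, $A^*$, agrees with $A$ away from $Y^*$, but contains the half $\sigma\ge\frac12$ of $Y^*$.

\subsection{The manifold $M$}
Choose a loop $\mu$ on $\partial N$ that meets $\lambda$ once, oriented so that the circle fiber of $Z$ is $f=d\mu+q\lambda$ for some $q$. Take two copies, $N_1$ and $N_2$, of $N$, and use subscripts for the objects in each. Let $M$ be obtained by gluing them along a torus $T$, so that
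\[\lambda_2=\mu_1+j\lambda_1\quad\mbox{and}\quad\lambda_1=\mu_2+j\lambda_2.\]
Here $j$ is a large integer with $q-dj\equiv d \pmod 3$. It follows that
\begin{equation}
\label{e:mod3}
f_1\equiv d(\lambda_1+\lambda_2)\equiv f_2 \pmod 3.
\end{equation}
The manifold $M$ is irreducible, and $T$ and the boundaries of the $2J$ blocks are incompressible.

We may assume that $\partial P_1\cup\partial P_2$ cuts $T$ into four squares. Then
\[V=A_1\cup A_2\quad\mbox{and}\quad W=A_1'\cup A_2'\]
are each made of two handlebodies glued along a square. So $F=\partial V$ is a Heegaard surface of genus $p$. We color $V$ red and $W$ blue. In the same way, $V'=A_1^*\cup A_2$ is bounded by a Heegaard surface $F'$ of genus $p$.

\begin{pro}
\label{p:si}
If $j$ is large enough, then $F$ and $F'$ are strongly irreducible.
\end{pro}

\begin{proof}
We give the proof for $F$. The proof for $F'$ is the same.

\medskip
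\noindent\underline{Stage 1:} {\it Seams.}
\medskip

The surface $F$ consists of $P_1$, $P_2$, and the squares $A_1\cap A_2'$ and $A_1'\cap A_2$. These squares, together with collars of $\partial P_i$ in $P_i$, form a four-holed sphere $\Phi$. We remove the collars from $P_i$ without changing notation. The loop $\delta=\partial(A_1\cap A_2)$ cuts $\Phi$ into pairs of pants $\Pi_i\subset\partial A_i$. Up to isotopy there is one arc $a_i$ in $\Pi_i$ joining the two components of $\partial P_i$. Call it a {\it red seam}. Define $\delta'$ and the {\it blue seams} $a_i'$ in the same way, using $W$.

The seams $a_1$ and $a_2'$ cross once, in the first square, while $a_1'$ and $a_2$ cross once in the second. Seams of the same color are disjoint. For an arc ending on $\partial P_1$ and an arc ending on $\partial P_2$, the parity of the number of intersections is invariant under isotopy in $\Phi$. Hence $a_i$ is not isotopic to $a_i'$. In particular, neither $\delta'$ nor a blue seam can be isotoped off of $\delta$, and the same holds with the colors exchanged.

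\medskip
\noindent\underline{Stage 2:} {\it Outermost subdisks.}
\medskip

Suppose $D$ and $E$ are disjoint red and blue compressing disks. Put their boundaries in minimal position with respect to $\partial\Phi$, $\delta$ and $\delta'$. Suppose $\partial D$ is not isotopic to $\delta$. If it misses $\delta$, let $\omega=\partial D$. Otherwise, let $\omega$ be the arc of $\partial D$ cut off by an outermost arc of intersection of $D$ with the square $A_1\cap A_2$. In either case $\omega$, closed up through this square if necessary, is a meridian $\hat\omega$ of some $A_i$.

Since $P_i$ is $\pi_1$-injective in $A_i$, the loop $\hat\omega$ crosses the annulus $\partial A_i-P_i$ from one side to the other. It does so an even number of times, because the core of this annulus bounds $\hat K_i$. At most one of these crossings passes through the square. So $\omega$ contains a copy of $a_i$.

Similarly, $\partial E$ is isotopic to $\delta'$, or has such a part $\omega'$ containing a blue seam. By Stage 1, the only way for $D$ and $E$ to be disjoint is that $\omega$ and $\omega'$ both exist, and have the same subscript $i$. Say $i=1$.

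No arc of $\omega\cap\Pi_1$ has both ends on the same component of $\partial P_1$. For such an arc would cut off, inside $\Pi_1$, an annulus containing the other component. A blue seam of $\omega'$ starts on that component, so it would be trapped in $\Pi_1$, and would be isotopic to $a_1$. Thus, apart from its two ends, $\omega$ consists of essential arcs in $P_1$ joined by red seams. The analogous statement holds for $\omega'$. Isotope $\partial D\cup\partial E$ so that all of these seams run across the appropriate squares.

\medskip
\noindent\underline{Stage 3:} {\it Twisting.}
\medskip

Give $\hat K_1$ a hyperbolic metric with geodesic boundary of length one, and lift it to $P_1$. In what follows $O(1)$ denotes a quantity bounded independently of $j$, $D$ and $E$. Orient both components of $\partial P_1$ parallel to $\lambda_1$. For an end of an essential arc $\alpha\subset P_1$, let $tw(\alpha)$ be the signed distance that the endpoint travels during a proper homotopy to $\alpha$ from the geodesic arc perpendicular to the boundary. Disjoint arcs that end on the same circle have values of $tw$ that differ by $O(1)$. Using instead a metric lifted from $\hat K_1'$ changes $tw$ by $O(1)$. Orient all seams from the first component of $\partial P_1$ to the second, and let $\ell(a)$ be the signed length of the projection of a seam $a$ to $\partial\hat K_1$ or $\partial\hat K_1'$, according to its color.

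Delete the two ends of $\omega$, or one seam if $\omega$ is closed. Project what remains to $\hat K_1$, and lift it to the universal cover. The resulting path visits a sequence of boundary lines, of which consecutive ones are distinct. The last is the same as the first, since $\hat\omega$ is null-homotopic. On each intermediate line, mark the feet of the common perpendiculars to the two neighboring lines. There is a lower bound on the distance between distinct boundary lines. So if the two feet were far enough apart on every intermediate line, then the perpendicular bisectors of the segments between them would be disjoint and nested, and would separate the first line from the last. Hence there is a red seam $a$, with neighboring arcs $\alpha$ and $\beta$ in $P_1$, such that
\[tw(\alpha)+\ell(a)-tw(\beta)=O(1).\]
In the same way, $\omega'$ contains a blue seam $a'$ with
\[tw(\alpha')+\ell(a')-tw(\beta')=O(1).\]
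As $\alpha$ misses $\alpha'$ and $\beta$ misses $\beta'$, we conclude that $\ell(a)-\ell(a')=O(1)$. But $a$ and $a'$ run parallel to the two arcs into which $\partial P_1$ cuts a component of $\partial P_2$, and this component has slope $\mu_1+j\lambda_1$. So $|\ell(a)-\ell(a')|=j+O(1)$, which is a contradiction for large $j$.
\end{proof}

We now fix such a value of $j$.

\section{Avoiding a Level}
\label{s:levels}

A {\it spine} of a two-sided level of a block is a graph in its interior, whose complement is a collar of the boundary. We show that a surface of low genus in $M$ misses a spine of some level. Some care is needed, because the surface may meet the boundary of the block in any number of inessential loops.

\begin{lem}
\label{l:spine}
The following holds if the stable translation length of $\theta$ exceeds a constant depending only on $n$ and $p$. Let $H$ be a Heegaard surface of $M$ of genus $g\le p+n$. Let $\{H_t\}$ be either a shrinking family for $H$ with at most $n$ parameters, or a compact, smooth, two-parameter family of surfaces isotopic to $H$. Fix a block $Y$ and a collar of $\partial Y$ in $Y$. Then after moving the levels of $Y$ by a diffeomorphism supported in the collar, and perturbing the family slightly, each $H_t$ misses a spine of some level.
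\end{lem}

\begin{proof}
We first adjust the levels, and then consider one surface at a time.

\medskip
\noindent\underline{Stage 1:} {\it Spinning the levels.}
\medskip

Let $z$ be the depth in the collar, and $\sigma\in\RR/2\ZZ$ the coordinate across the levels. By Sard's Theorem, each $H_t$ is transverse to all of the tori $\{z=\mbox{const}\}$ in some interval $z_0\le z\le z_1$, and so meets this part of the collar in annuli. By compactness finitely many intervals suffice, and we have uniform bounds on the sizes of these annuli and on the derivatives of $\sigma$ along them.

Spin the levels around $\partial Y$, so that on these intervals they are given by the function $\sigma+Cz$, up to an additive constant. If $C$ is large, then the new levels are transverse to all of the annuli. Moreover, suppose $\sigma$ has degree zero on one of the annuli, so that $\sigma+Cz$ lifts to a real function there. Then the values of this function on the two boundary loops lie in disjoint intervals, and no level curve crosses the annulus. These properties survive a small perturbation. Perturb the family to be generic with respect to the new levels. Each $H_t$ then has finitely many tangencies with levels, at most $n+2$ of them on any one level, and the level curve has at most four branches at each. (For two-parameter families, see \cite{Cer70}.)

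Fix $t$, and let $Y_0$ be the part of $Y$ inside the torus $z=z_0$. Move this torus slightly, so that the loops of $H_t\cap\partial Y_0$ have only non-degenerate tangencies with the levels, on distinct levels. Let $\Lambda$ be the union of those loops of $H_t\cap\partial Y_0$ on which $\sigma$ has non-zero degree. They are essential in $M$. Every arc in which $H_t$ meets a level of $Y_0$ either stays in the collar, and is inessential, or has both ends on $\Lambda$.

\medskip
\noindent\underline{Stage 2:} {\it Bounding the translation length.}
\medskip

Suppose $H_t$ meets every spine of every level. Lift $H_t\cap Y_0$ to the cover $Q\times\RR$. Then its intersection with each transverse level contains an essential arc, or an essential non-peripheral loop. Let $\Omega$ be the set of all vertices of the arc and curve complex of $Q$ that occur in this way. It is invariant under $\iota$ and $\iota'$.

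We claim that $\Omega$ consists of at most $18g$ orbits of $\theta$. The loops in question are disjoint and essential on $H_t$, so they fall into at most $3g$ isotopy classes there. Two that are isotopic on $H_t$ are homotopic in $M$. They are then homotopic in $Y_0$, since $\partial Y_0$ is incompressible and they are not homotopic into it. Lifting the homotopy shows that they lie in the same orbit of $\langle\iota,\iota'\rangle$.

The arcs are disjoint and properly embedded in the surface obtained by cutting $H_t$ along $\Lambda$. As $Y_0$ is $\pi_1$-injective, a proper homotopy of such arcs in this surface gives one in $Y_0$, with the same motion of the endpoints. So the arcs are essential in the cut surface, and parallel arcs lie in the same orbit of $\langle\iota,\iota'\rangle$. None of them spans an annular component. For sliding it once around the annulus would show that its class is fixed by a non-zero power of $\theta$. The other components carry at most $6g$ classes of disjoint essential arcs. Since $\langle\theta\rangle$ has index two in $\langle\iota,\iota'\rangle$, the claim follows.

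The level curves just above and just below a non-transverse level agree outside a bounded number of small disks, in each of which they have at most two strands. So their intersection number, and hence their distance, is at most some $C_n$ depending only on $n$. Join two elements of $\Omega$ when their distance is at most $C_n$. The resulting graph is connected. A shortest path in it between distinct vertices of the same $\theta$-orbit has length at most $18g$. Thus some non-zero power of $\theta$ moves a vertex by at most $18gC_n$, and the stable translation length of $\theta$ is at most $18(p+n)C_n$.
\end{proof}

\noindent{\bf Note.} The constant does not depend on $j$, so there is no circularity in choosing $\theta$ before $j$.

\section{Minimal Genus Common Stabilizations}
\label{s:main}

In this section we show that $M$, $F$ and $F'$ have the properties promised in the introduction.

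\begin{thm}
\label{t:main}
For every $n\ge 1$ there is a closed, irreducible 3-manifold with strongly irreducible Heegaard surfaces $F$ and $F'$, of the same genus $p$, whose minimal genus common stabilization $H$ has genus exactly $p+n$ and has an $(n-1)$-connected disk complex. If $n\ge 2$ then $H$ is not critical, either in the sense of \cite{Bac02} or in the weaker sense of \cite{Bac08}.
\end{thm}

We begin by computing the genus. The idea is that $F$ is wasteful in $Z$. After one stabilization it destabilizes to genus $e$, and from there it costs $\gamma$ handles to turn over a block.

\begin{lem}
\label{l:atmost}
$F$ and $F'$ have a common stabilization of genus $p+n$.
\end{lem}

\begin{proof}
We work first in a block, then in $N$, and then in $M$.

A collection of $\gamma+1$ arcs that cuts $K$ into a disk is a tunnel system for $Y$, and the same is true for $K'$. We claim that the two resulting splittings agree after $\gamma$ stabilizations. Let $G$ be the union of a vertical arc from $K$ to $K'$, and spines of $K$ and $K'$ that are wedges of one-sided loops based at the ends of this arc. The exterior of $G$ is the union of a collar of $\partial Y$ and $(Q-\mbox{disk})\times I$, which is a compression body. So $G$ is the spine of a splitting of genus $2\gamma+2$. The handlebody of the splitting given by $K'$ is a neighborhood of $K$ and one interval fiber through $K'$. Slide one end of this fiber to the other, along the lift of a one-sided loop $x$ of $G\cap K'$. We see that this handlebody has a spine consisting of $G\cap K$, the vertical arc, and $x$. This is a subgraph of $G$. By symmetry, the claim follows.

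Next, choose $b$ disjoint arcs in $B$, with ends on $c_0$, that cut $B$ into $J$ annuli. The vertical annuli over these arcs cut $N$ into $J$ enlarged blocks. Let $\tau_0$ consist of the $db$ lifts of the arcs to $R$, together with $\gamma+1$ arcs in each enlarged copy of $K$, which end on $\partial N$ and cut that copy into a disk. Then $\tau_0$ cuts $\hat K$ into $J$ disks. By deleting $J-1$ of the lifts, lying over distinct arcs of $B$, we obtain a system $\tau$ that cuts $\hat K$ into one disk. It is a tunnel system for $N$, since its exterior is $A'$ together with a 1-handle.

Let $\tau_1\subset\tau$ be obtained by keeping only one lift of each arc of $B$. The vertical annuli meet the exterior of $\tau_1$ in disks, which cut it into handlebodies, one in each block. So $\tau_1$ is a tunnel system too, and its splitting, which has genus $1+b+J(\gamma+1)$, stabilizes to that of $\tau$. This splitting is made from splittings of the blocks by boundary connected sum, by adding 1-handles, and by filling the $b$ lifts back in. It therefore depends only on the isotopy classes of the splittings of the blocks, and is stabilized when one of them is. If we use $A^*$ in place of $A$, then all that changes is that the splitting of $Y^*$ is given by $K'$. So the two versions of the splitting of $\tau_1$ agree after $\gamma$ stabilizations.

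Finally, amalgamate the splitting of $N_1$ given by $\tau\subset\hat K_1$ with the splitting of $N_2$ given by the analogous system in $\hat K_2'$. The result has genus $p+1$. The handlebody in $N_2$ is the union of $A_2$ and a neighborhood of a fiber of $A_2'$. In other words, it is a neighborhood of $\hat K_2\cup\lambda_1$, pushed into $N_2$. The arcs of $\tau$ end on $\lambda_1$, and extend to this handlebody along the vertical annulus $\lambda_1\times I$. So one handlebody of the amalgamation is a neighborhood of $\hat K_2\cup\lambda_1\cup\tau$. It has a spine that contains a spine of $V$. Hence the amalgamation is the genus $p+1$ stabilization of $F$.

Passing to the smaller tunnel systems on both sides, we find that this surface is also a stabilization of a splitting of genus $e$. The same holds for $F'$, and the two splittings of genus $e$ agree after $\gamma$ stabilizations. The Lemma now follows from (\ref{e:genus}).
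\end{proof}

\begin{lem}
\label{l:atleast}
Every common stabilization of $F$ and $F'$ has genus at least $p+n$.
\end{lem}

\begin{proof}
Suppose there is one of genus $g\le p+n$. Stabilize $V$ and $V'$ away from the blocks, keeping their names. Some ambient isotopy $h_r$, $r\in[0,1]$, carries $V$ to $V'$ or to its complement. In the first case let $Y=Y^*\subset N_1$, and in the second let $Y$ be any other block. Then $V$ meets $Y$ in the half $\sigma\le\frac12$, and $h_1(V)$ meets it in the half $\sigma\ge\frac12$.

\medskip
\noindent\underline{Stage 1:} {\it Three levels of alternating colors.}
\medskip

Given a handlebody isotopic to $V$, call a level of $Y$ {\it red} if it has a spine in the interior of the handlebody, and {\it blue} if it has a spine in the complement. No level has both colors, since any two spines of $Q$ intersect.

Let $V_s$, $s\in[\epsilon,1-\epsilon]$, be an increasing family of handlebodies with $V_{1/2}=V$, running from a thin neighborhood of a graph to the complement of one. Put $V_{r,s}=h_r(V_s)$, and fix a collar of $\partial Y$. A graph meets almost every level in a finite set. So if $\epsilon$ is small, then each $V_{r,\epsilon}$ has a blue level and each $V_{r,1-\epsilon}$ has a red one, with spines outside the collar. Apply Lemma \ref{l:spine} to the surfaces $\partial V_{r,s}$. This does not affect these spines, or the fact that $V_{r,s}$ increases with $s$. Now every $V_{r,s}$ has a colored level.

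Having a level of a given color is an open condition. So for each $r$ there is an $s$ at which both colors occur. Call $r$ {\it positive} if for some $s$ a red level lies below a blue one, and {\it negative} if for some $s$ a blue level lies below a red one. These conditions are open, $0$ is positive, and $1$ is negative. Hence some $r$ is both. As $s$ increases, red levels stay red, and as $s$ decreases, blue levels stay blue. Of the two values of $s$, take the red level for the smaller and the blue level for the larger. They have these colors for both values. Whichever order they are in, one of the two values also has a pair in the opposite order. So some Heegaard surface $H'=\partial V_{r,s}$ has three levels of alternating colors.

\medskip
\noindent\underline{Stage 2:} {\it A triple cover.}
\medskip

For the rest of this proof, coefficients are in $\ZZ/2$. Counting homology in $M$ itself would give a bound that is too small by one, so we pass to a cover.

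Map $\pi_1(B)$ to the symmetric group $S_3$ by sending the generators of one handle to distinct transpositions, and the other handles and $c_1,\dots,c_J$ to the identity. Then $c_0$ goes to a 3-cycle. This defines a homomorphism on each $\pi_1(N_i)$, which kills the fiber and the blocks. By (\ref{e:mod3}) the two homomorphisms have the same kernel on $\pi_1(T)$, so after a conjugation they agree there. We obtain a connected 3-fold cover $\tilde M$ of $M$. It consists of two circle bundles over a triple cover $\tilde B$ of $B$, glued along a single torus, together with $6J$ copies of the block.

Since $\psi$ acts trivially on homology, the Mayer--Vietoris sequence shows that $H^1(Y)$ has dimension $\gamma+2$. Its image in $H^1(\partial Y)$ has dimension one, and is spanned by the dual of $\partial K$. As $d$ is even, $\partial K$ is homologous mod 2 to the circle fiber. So each class pulled back from $\tilde B$ extends over each block, and the extensions form an affine space of dimension $\gamma+1$. The classes on $\tilde B$ that vanish on the circle over $c_0$ form a space of dimension $3b$. Therefore
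\[\dim H^1(\tilde M)\ge 6b+6J(\gamma+1)=3(e-1).\]

The preimage $\tilde H$ of $H'$ is a Heegaard surface of genus $3g-2$. The three copies of $Y$ contain six products $Q\times I$, with disjoint interiors, each having one red end and one blue end. Consider one of them. For a loop $x$ in $Q$, choose a singular annulus in the product that joins a copy of $x$ near the red spine to a copy near the blue spine. Let $\bar x$ be its intersection with $\tilde H$. Two such annuli, for loops $x$ and $y$, meet in a 1-manifold with $x\cdot y$ endpoints (mod 2) on the red side of $\tilde H$. Hence $\bar x\cdot\bar y=x\cdot y$. So the six products carry a subspace of $H_1(\tilde H)$ of dimension $12\gamma$, on which the intersection form is non-degenerate.

Let $U\subset H^1(\tilde M)$ consist of the classes that vanish on the six products. The restriction from $H^1(Y)$ to $H^1(Q)$ factors through $H^1(K)$, which has dimension $\gamma+1$, and the orientation class of $K$ dies in $Q$. So $U$ has codimension at most $3\gamma$. Restriction to $\tilde H$ is injective on $H^1(\tilde M)$, and its image is isotropic because $\tilde H$ bounds. The duals of the classes of $U$ thus form an isotropic subspace that is orthogonal to the non-degenerate one. It follows that
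\[3g-2\ge 6\gamma+\dim U\ge 3\gamma+3(e-1).\]
As $g$ is an integer, $g\ge e+\gamma=p+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:si} and Lemmas \ref{l:atmost} and \ref{l:atleast}, it remains to show that $\ind H>n$. The last sentence of the Theorem then follows, since weakly critical surfaces have index 2. We will use only the fact that $H$ is a Heegaard surface of genus $p+n$, so that
\begin{equation}
\label{e:chi}
-\chi(H)=4db+4J\gamma+2n+2.
\end{equation}
Suppose that $\ind H\le n$.

\medskip
\noindent\underline{Stage 1:} {\it Cutting $M$ into bundles.}
\medskip

Choose a shrinking family $\{H_t\}$ in which each final disk lies in the interior of a level of a block, or in the interior of some $Z_i$. Apply Lemma \ref{l:spine} in every block, using collars that miss the final disks.

Consider a block $Y$. By compactness there are finitely many spines in $Y$ such that each $H_t$ misses a fixed regular neighborhood, in its level, of one of them. Moving them slightly, we may assume that their levels are distinct and contain no final disks. Shrink $Y$ by an isotopy that preserves levels, and is supported near these ones, to a submanifold $Y'$ that meets these levels in the given neighborhoods. Then each $H_t$ misses an entire level of $Y'$, and $\partial Y'$ misses the final disks.

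For each $t$, let $S_t$ consist of a torus parallel to $T$, and a torus just inside the boundary of each $Y'$. We take these from fixed families of parallel tori, transverse to $H_t$. Apply Lemmas \ref{l:family} and \ref{l:cut}, and call the resulting surface $H$ again. It still misses a level of each $Y'$. Indeed, this level meets the tori in essential loops, and so is disjoint from the subdisks used in Lemma \ref{l:cut}. In particular, every loop in which $H$ meets the tori around a block is parallel to the boundary of a level, and has degree $\pm d$ over $B$.

Cut each block along a level that misses $H$. We have now cut $M$ into two copies of $Z$, into $4J$ interval bundles over $K$, and into some copies of $T^2\times I$. By Lemma \ref{l:cut}, the indices of $H$ in these regions sum to at most $n$.

\medskip
\noindent\underline{Stage 2:} {\it Counting.}
\medskip

Apply Lemma \ref{l:upper} in each $T^2\times I$, and Proposition \ref{p:gap} in the other regions. Since $J=2n+1$, the numbers $w$ for the two copies of $Z$ are divisible by $d$. Let their sum be $ld$, and let $m$ be the sum of the numbers $w$ for the interval bundles. Then
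\begin{equation}
\label{e:squeeze}
\Big(1-\frac{4n}{k}\Big)(ldb+m\gamma)\le-\chi(H)\le ldb+m\gamma+2n.
\end{equation}

As $k\to\infty$ with $n$ fixed, we have $b\to\infty$ and $\gamma/b\to2(d-1)$. Divide (\ref{e:chi}) and (\ref{e:squeeze}) by $b$. We see that $l$ and $m$ are bounded in terms of $n$, and that the integer
\[(l-4)d+2(d-1)(m-4J)\]
is less than 1 in absolute value once $k$ exceeds a bound depending only on $n$. We take $k$ this large, so the integer is zero. Since $d$ and $d-1$ are coprime, there is an integer $i$ with
\[l=4+i(d-1)\quad\mbox{and}\quad m=4J-\frac{id}{2}.\]
But $l$ and $m$ are non-negative and $d>8J$, so $i=0$. The upper bound in (\ref{e:squeeze}) now reads $-\chi(H)\le 4db+4J\gamma+2n$, which contradicts (\ref{e:chi}).
\end{proof}

\section{Open Questions}

Incompressible tori enter our construction twice. They allow a block to be turned over, and they bound the Seifert pieces in which $F$ is wasteful.

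\begin{quest}
In a closed hyperbolic 3-manifold, is the minimal genus common stabilization of two strongly irreducible splittings always critical?
\end{quest}

By Theorem \ref{t:amalg}, in a counterexample both splittings would have to become amalgamations before they become isotopic.

Our argument bounds the index of $H$ only from below.

\begin{quest}
What is the index of the surface $H$ of Theorem \ref{t:main}? Can the minimal genus common stabilization of two strongly irreducible splittings have a contractible disk complex?
\end{quest}

\begin{thebibliography}{HTT09}

\bibitem[Bac02]{Bac02}
D.~Bachman.
\newblock Critical {H}eegaard surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 354:4015--4042, 2002.

\bibitem[Bac08]{Bac08}
D.~Bachman.
\newblock Connected sums of unstabilized {H}eegaard splittings are unstabilized.
\newblock {\em Geom. Topol.}, 12:2327--2378, 2008.

\bibitem[Bac10]{Bac10}
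D.~Bachman.
\newblock Topological index theory for surfaces in 3-manifolds.
\newblock {\em Geom. Topol.}, 14:585--609, 2010.

\bibitem[Bac13]{Bac13}
D.~Bachman.
\newblock Stabilizing and destabilizing {H}eegaard splittings of sufficiently complicated 3-manifolds.
\newblock {\em Math. Ann.}, 355:697--728, 2013.

\bibitem[BS05]{BS05}
D.~Bachman and S.~Schleimer.
\newblock Surface bundles versus {H}eegaard splittings.
\newblock {\em Comm. Anal. Geom.}, 13:903--928, 2005.

\bibitem[CT20]{CT20}
M.~Campisi and L.~Torres.
\newblock The disk complex and topologically minimal surfaces in the 3-sphere.
\newblock {\em J. Knot Theory Ramifications}, 29, 2020.

\bibitem[CG87]{CG87}
A.~J. Casson and C.~McA. Gordon.
\newblock Reducing {H}eegaard splittings.
\newblock {\em Topology Appl.}, 27:275--283, 1987.

\bibitem[Cer70]{Cer70}
J.~Cerf.
\newblock La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie.
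\newblock {\em Publ. Math. IH\'ES}, 39:5--173, 1970.

\bibitem[DT06]{DT06}
R.~Derby-Talbot.
\newblock Stabilizations of {H}eegaard splittings of graph manifolds.
\newblock arXiv:math/0604116, 2006.

\bibitem[HTT09]{HTT09}
J.~Hass, A.~Thompson, and W.~Thurston.
\newblock Stabilization of {H}eegaard splittings.
\newblock {\em Geom. Topol.}, 13:2029--2050, 2009.

\bibitem[Igu26]{Igu26}
D.~Iguchi.
\newblock A proof of {P}owell's conjecture on the {G}oeritz group of $S^3$.
\newblock arXiv:2605.21905, 2026.

\bibitem[Jac80]{Jac80}
W.~Jaco.
\newblock {\em Lectures on three-manifold topology}.
\newblock CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem[Joh10]{Joh10}
J.~Johnson.
\newblock Bounding the stable genera of {H}eegaard splittings from below.
\newblock {\em J. Topol.}, 3:668--690, 2010.

\bibitem[Lac08]{Lac08}
M.~Lackenby.
\newblock An algorithm to determine the {H}eegaard genus of simple 3-manifolds.
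\newblock {\em Algebr. Geom. Topol.}, 8:911--934, 2008.

\bibitem[MM99]{MM99}
H.~Masur and Y.~Minsky.
\newblock Geometry of the complex of curves {I}: {H}yperbolicity.
\newblock {\em Invent. Math.}, 138:103--149, 1999.

\bibitem[MY82]{MY82}
W.~Meeks and S.-T. Yau.
\newblock The classical {P}lateau problem and the topology of three-dimensional manifolds.
\newblock {\em Topology}, 21:409--442, 1982.

\bibitem[MS98]{MS98}
Y.~Moriah and J.~Schultens.
\newblock Irreducible {H}eegaard splittings of {S}eifert fibered spaces are either vertical or horizontal.
\newblock {\em Topology}, 37:1089--1112, 1998.

\bibitem[ST93]{ST93}
M.~Scharlemann and A.~Thompson.
\newblock Heegaard splittings of $(\mbox{surface})\times I$ are standard.
\newblock {\em Math. Ann.}, 295:549--564, 1993.

\bibitem[Sch93]{Sch93}
J.~Schultens.
\newblock The classification of {H}eegaard splittings for $(\mbox{compact orientable surface})\times S^1$.
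\newblock {\em Proc. London Math. Soc.}, 67:425--448, 1993.

\bibitem[Sch04]{Sch04}
J.~Schultens.
\newblock Heegaard splittings of graph manifolds.
\newblock {\em Geom. Topol.}, 8:831--876, 2004.

\bibitem[Thu88]{Thu88}
W.~Thurston.
\newblock On the geometry and dynamics of diffeomorphisms of surfaces.
\newblock {\em Bull. Amer. Math. Soc.}, 19:417--431, 1988.

\bibitem[Wal68]{Wal68}
F.~Waldhausen.
\newblock Heegaard-{Z}erlegungen der 3-{S}ph\"are.
\newblock {\em Topology}, 7:195--203, 1968.

\end{thebibliography}

\end{document}
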